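# How far can hidden metrological usefulness be activated?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Several copies of a quantum state can be much more useful for metrology than one, if each party may couple its own copies. We determine how far this activation can go. Let $N$ parties share $M$ copies of a state whose particles are lost or depolarized with a small probability $p$. The largest gain over separable states is then, up to universal constants, $\min\{N,\,p^{-1}\ln(1+\min\{M,1/p\})\}$. The optimization covers all states, dimensions, ancillas and local Hamiltonians. Thus, copies improve on the best single-copy probe by a logarithmic factor, but they never restore Heisenberg scaling. We also find a necessary and sufficient condition for a state to become maximally useful in the limit of many copies.

---

Entanglement allows a linear interferometer to go below the shot-noise limit [1], and approaching the Heisenberg limit requires entangling more and more particles [2]. Yet many entangled states give no advantage [3]. Tóth, Vértesi, Horodecki and Horodecki found that the advantage can be hidden: some useless bipartite states become useful with an ancilla or a second copy [4]. They proved that entangled bipartite pure states reach the maximal gain with many copies, and they asked how the gain scales for noisy multipartite states. Trényi *et al.* then showed that every entangled state in the span of $|0\dots0\rangle,\dots,|d-1\dots d-1\rangle$ becomes maximally useful [5]. In particular, copies restore Heisenberg scaling for dephased Greenberger-Horne-Zeilinger (GHZ) states.

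Can copies also overcome particle loss or white noise? The known limits do not decide this. For one copy, noise of strength $p$ restricts the gain to order $1/p$ [6,7]. With $M$ copies, a party loses all its particles only with probability $p^M$, so the same argument gives a bound of order $p^{-M}$. Bounds for networks depend on the number of parties served by each source [8], and they are trivial when every source serves all parties. Numerical optimization of the Hamiltonian [4,9] can treat only a few copies.

In this Letter, we find the optimal gain under loss and under depolarizing noise, up to a constant factor, for any number of parties and copies. Our main tool is a condition on a single copy that limits the gain of arbitrarily many. We also identify all states that become maximally useful, completing the sufficient conditions of Refs. [4,5].

*Quantum Fisher information.*—We consider the dynamics $e^{-i\mathcal H\theta}$ with a local Hamiltonian $\mathcal H=h_1+\dots+h_N$, where $h_n$ acts on party $n$. All systems are finite dimensional. For a state $\varrho=\sum_k\lambda_k|k\rangle\langle k|$, the precision of estimating $\theta$ is governed by

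$$\mathcal F_Q[\varrho,\mathcal H]=2\sum_{k,l}\frac{(\lambda_k-\lambda_l)^2}{\lambda_k+\lambda_l}\,|\langle k|\mathcal H|l\rangle|^2 .\tag{1}$$

We will also use the Wigner-Yanase skew information $I=\mathrm{Tr}(\varrho\mathcal H^2)-\mathrm{Tr}(\sqrt\varrho\,\mathcal H\sqrt\varrho\,\mathcal H)$, which satisfies [10]

$$4I\le\mathcal F_Q\le 8I.\tag{2}$$

*Metrological gain with many copies.*—We shift each $h_n$ so that its extremal eigenvalues are $\pm c_n$. The maximum of $\mathcal F_Q$ over separable states is then $4\sum_nc_n^2$, and the metrological gain is [4,5]

$$g(\varrho)=\sup_{\text{local }\mathcal H}\frac{\mathcal F_Q[\varrho,\mathcal H]}{4\sum_nc_n^2}\le N.\tag{3}$$

We study $g(\varrho^{\otimes M}\otimes\tau)$, where $\tau$ is a product state of local ancillas. Each $h_n$ may act arbitrarily on the ancilla and the $M$ particles of party $n$.

Local channels cannot increase the supremum of this quantity over $\tau$. Indeed, a local channel consists of adding an ancilla, applying a unitary that can be absorbed into $h_n$, and discarding a subsystem.

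The noisy states are $\varrho=\Lambda^{\otimes N}(\sigma)$, where $\sigma$ is any state of $N$ qudits and $\Lambda$ is one of

$$\Lambda_{\rm loss}(\omega)=(1-p)\,\omega+p\,|e\rangle\langle e|,\qquad \Lambda_{\rm dep}(\omega)=(1-p)\,\omega+p\,\mathbb 1/d .\tag{4}$$

The flag $|e\rangle$ is orthogonal to the qudit space. A party can turn loss into depolarizing noise by replacing the flag with $\mathbb 1/d$. Hence, it is enough to prove lower bounds for $\Lambda_{\rm dep}$ and upper bounds for $\Lambda_{\rm loss}$.

*Noisy GHZ states.*—We begin with an example. Let $p\le1/8$ and $N\ge2$, and set

$$m=\min\{M,1/p\},\qquad k=\min\Big\{M,\Big\lfloor\frac1{8p}\Big\rfloor\Big\},\qquad N_0=\min\Big\{N,\Big\lfloor\frac{\ln(k+1)}{2|\ln(1-p)|}\Big\rfloor\Big\}.$$

Let $N_0$ of the parties share depolarized GHZ states and take $h_n=Z^{\otimes k}$, where $Z$ is the Pauli matrix. The other parties take $h_n=0$.

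A single copy is diagonal, except for the coherence $q/2$ between $|0\dots0\rangle$ and $|1\dots1\rangle$, where $q=(1-p)^{N_0}$. Let $P\le1$ be the total weight of these two vectors. Then

$$\mathrm{Tr}(\sqrt\varrho Z_n\sqrt\varrho Z_{n'})=C_{nn'}-w,\qquad w=P-\sqrt{P^2-q^2},$$

where $C_{nn'}=\langle Z_nZ_{n'}\rangle$ equals $1$ or $(1-p)^2$. Our parameters give $C_{nn'}^k\ge3/4$ and $1\ge w\ge q^2/2\ge t:=1/(2k+2)$. It follows that $|C_{nn'}-w|\le C_{nn'}(1-t)$, and

$$I=\sum_{n,n'}\big[C_{nn'}^k-(C_{nn'}-w)^k\big]\ge\tfrac34\big(1-e^{-1/4}\big)N_0^2\ge N_0^2/7 .$$

By Eq. (2), the gain is at least $N_0/7$. Since $|\ln(1-p)|\le8p/7$, the number rounded down in $N_0$ exceeds $2$, and its integer part is at least $7\ln(k+1)/(24p)$. We also have $1+m\le(k+1)^5$. Therefore,

$$g(\varrho^{\otimes M})\ge\frac1{120}\min\Big\{N,\frac{\ln(1+m)}p\Big\}.\tag{5}$$

The parity of $k$ copies stays coherent if just one of them is undisturbed, which permits GHZ states larger by a factor of order $\ln k$. However, the parties agree on this parity only for $k\lesssim1/p$. Our main result is that no other strategy does essentially better.

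**Observation 1.**—For either channel in Eq. (4), let $g_{\max}$ be the supremum of $g(\varrho^{\otimes M}\otimes\tau)$ over $d$, $\sigma$ and $\tau$. For all $N\ge2$, $M\ge1$ and $0<p\le1/8$,

$$\frac{g_0}{120}\le g_{\max}\le6000\,g_0,\qquad g_0=\min\Big\{N,\frac{\ln(1+\min\{M,1/p\})}{p}\Big\}.\tag{6}$$

The upper bound holds for all $0<p<1$, even if the $M$ copies come from different input states.

The constants have not been optimized. For large $N$, the best gain rises from order $1/p$ with one copy to order $\ln(1/p)/p$ with about $1/p$ copies, and there it saturates. The lower bound is Eq. (5). We now develop the method behind the upper bound.

*Method for bounding the gain of many copies.*—Let $x=(x_1,\dots,x_N)$ be a tuple of local operators, not necessarily Hermitian, and let $X=\sum_nx_n$. We define the positive semidefinite Hermitian forms

$$\mathsf L(x)=\mathrm{Tr}(\varrho X^\dagger X),\qquad\mathsf R(x)=\mathrm{Tr}(\varrho XX^\dagger),\qquad\mathsf K(x)=\mathrm{Tr}(\sqrt\varrho X^\dagger\sqrt\varrho X),$$

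and $\mathsf G=(\mathsf L+\mathsf R)/2$. Each form is a matrix with $N\times N$ blocks. A bar denotes its block-diagonal part, $\bar{\mathsf A}(x)=\sum_n\mathsf A(x_n)$, and we write $\mathsf D=\bar{\mathsf G}$. Since operators of different parties commute,

$$\mathsf L-\mathsf R=\bar{\mathsf L}-\bar{\mathsf R}.\tag{7}$$

Let $\mathsf A\circ\mathsf B$ be the form with blocks $\mathsf A_{nn'}\otimes\mathsf B_{nn'}$. It is a restriction of $\mathsf A\otimes\mathsf B$, so multiplication by a positive semidefinite form preserves inequalities. If one factor is block diagonal, the other may be replaced by its block-diagonal part. The forms $\mathsf L$, $\mathsf R$ and $\mathsf K$ of a tensor product of states are the $\circ$-products of those of the factors.

**Observation 2.**—Let $\varrho^{(1)},\dots,\varrho^{(M)}$ be $N$-partite states. Suppose that for each $j$ there is a form $\mathsf V_j\ge0$ with

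$$\mathsf V_j\le\mathsf K_j,\qquad\mathsf V_j\le\mathsf L_j,\qquad\mathsf V_j\le\mathsf R_j,\tag{8}$$

$$\mathsf G_j-\mathsf V_j\le a(\mathsf D_j-\bar{\mathsf V}_j)+b_j\mathsf D_j,\tag{9}$$

where $a\ge1$ and $b_j\ge0$. Then

$$g\big(\varrho^{(1)}\otimes\dots\otimes\varrho^{(M)}\big)\le16\Big(a+\sum_jb_j\Big).\tag{10}$$

*Proof.*—We use a telescoping sum, as in the covariance decompositions for networks [8,11]. The new difficulty is that the left and right forms differ.

Let $h=(h_1,\dots,h_N)$. The subscripts $<$ and $>$ denote $\circ$-products over the factors before and after $j$. From $0\le\mathsf V_j\le\mathsf K_j$ we obtain

$$I\le(\mathsf L_1\circ\dots\circ\mathsf L_M-\mathsf V_1\circ\dots\circ\mathsf V_M)(h)=\sum_j\mathsf T_j(h),$$

where $\mathsf T_j=\mathsf V_<\circ(\mathsf L_j-\mathsf V_j)\circ\mathsf L_>\ge0$. We introduce the block-diagonal forms

$$\mathsf A_j=a(\bar{\mathsf L}_j-\bar{\mathsf V}_j)+b_j\bar{\mathsf L}_j,\qquad\mathsf B_j=a(\bar{\mathsf R}_j-\bar{\mathsf V}_j)+b_j\bar{\mathsf R}_j,$$

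$$\mathsf A_j'=\bar{\mathsf V}_<\circ\mathsf A_j\circ\bar{\mathsf L}_>,\qquad\mathsf B_j'=\bar{\mathsf V}_<\circ\mathsf B_j\circ\bar{\mathsf R}_> .$$

Equations (8) and (9) give $\mathsf L_j-\mathsf V_j\le2(\mathsf G_j-\mathsf V_j)\le\mathsf A_j+\mathsf B_j$.

The positive semidefinite forms $\mathsf A_j$ and $\mathsf B_j$ can be diagonalized simultaneously at each party. This splits the local operators of factor $j$ into two subspaces that are orthogonal for both forms. On the first $\mathsf A_j\ge\mathsf B_j$, and on the second $\mathsf B_j\ge\mathsf A_j$. We write $h=h^++h^-$ accordingly.

On the first subspace, $\mathsf T_j(h^+)\le2\mathsf A_j'(h^+)$. On the second, we use $\mathsf L_>\le\mathsf R_>+\bar{\mathsf L}_>$, which follows from Eq. (7). Together with $\bar{\mathsf L}_j-\bar{\mathsf V}_j\le\mathsf A_j$, it gives

$$\mathsf T_j(h^-)\le2\mathsf B_j'(h^-)+\mathsf A_j'(h^-).$$

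By the orthogonality of the splitting,

$$\mathsf T_j(h)\le2\mathsf T_j(h^+)+2\mathsf T_j(h^-)\le4\mathsf A_j'(h)+4\mathsf B_j'(h).$$

In the sum over $j$, the terms proportional to $a$ telescope again. Using $\bar{\mathsf V}_j\le\bar{\mathsf L}_j$ for the others, we find

$$\sum_j\mathsf A_j'(h)\le\Big(a+\sum_jb_j\Big)(\bar{\mathsf L}_1\circ\dots\circ\bar{\mathsf L}_M)(h)=\Big(a+\sum_jb_j\Big)\sum_n\langle h_n^2\rangle .$$

The same bound holds for $\sum_j\mathsf B_j'(h)$. Equation (10) follows from Eq. (2) and $\langle h_n^2\rangle\le c_n^2$. ∎

Ancillas can be included as one more factor at no cost. For a product state $\tau$, take $\mathsf V(x)=|\mathrm{Tr}(\tau X)|^2$. Equation (8) is then the Cauchy-Schwarz inequality. Moreover, $\mathsf G-\mathsf V$ is block diagonal, so Eq. (9) holds with $b=0$.

Intuitively, $\mathsf V$ describes correlations that are shared with the environment and carry no sensitivity. Equation (9) says that the remaining correlations extend over about $a$ parties. For given $a$ and $b_j$, the search for $\mathsf V_j$ is a semidefinite program on a single copy.

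*Particle loss and other types of noise.*—In Observation S2 of the Supplemental Material, we construct $\mathsf V$ for any full-rank input $\sigma$ subject to loss. It satisfies Eqs. (8) and (9) with

$$a=13\alpha,\qquad b=2\alpha/M,\qquad\text{where }\alpha\le8\lceil\log_4(2m)\rceil/p .$$

Since $\lceil\log_4(2m)\rceil\le3\ln(1+m)$, Observation 2 gives $g\le240\alpha\le6000\ln(1+m)/p$. The bound extends to all $\sigma$ by the lower semicontinuity of $\mathcal F_Q$. This completes the proof of Observation 1.

The same upper bound holds for every channel $(1-p)\Lambda'(\omega)+p\,\omega_0$, with an arbitrary channel $\Lambda'$ and a fixed state $\omega_0$, since it can be obtained locally from loss. Every channel with a full-rank Choi matrix has this form for some $p>0$. Amplitude damping does not, but it also limits the gain independently of $N$ and $M$ (Observation S3). Among dephasing, depolarizing noise, loss and amplitude damping, only dephasing can thus be overcome by copies.

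The assumptions of the scheme are essential. If the particles of each party could form an error-correcting code, sufficiently weak loss would be corrected. With classical communication, the parties could select a copy in which nothing was lost.

*States that become maximally useful.*—Next, we ask which states, noisy or not, reach the bound in Eq. (3).

**Observation 3.**—For $N\ge2$, we have $g(\varrho^{\otimes M})\to N$ if and only if there are local projectors $P_n$ with

$$P_1\varrho=P_2\varrho=\dots=P_N\varrho,\qquad[P_1,\varrho]\ne0.\tag{11}$$

If they exist, the convergence is exponential. Otherwise, there is an $\eta>0$, depending only on $\varrho$, such that for all $M$ and $\tau$

$$g(\varrho^{\otimes M}\otimes\tau)\le\frac N{1+\eta/(4N^2)}.\tag{12}$$

*Proof.*—For sufficiency, we follow the argument of Ref. [5]. Let $Z_n=\mathbb 1-2P_n$ and $h_n=Z_n^{\otimes M}$. Equation (11) gives $Z_n\sqrt\varrho=Z_1\sqrt\varrho$. Hence $I=N^2(1-\zeta^M)$, where $\zeta=\mathrm{Tr}(\sqrt\varrho Z_1\sqrt\varrho Z_1)$ lies in $[0,1)$. By Eq. (2), $g\ge N(1-\zeta^M)$. The converse, Eq. (12), is proved in the Supplemental Material. ∎

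For qubits, the $P_n$ must have rank one. Up to local unitaries, the states found in Ref. [5] are therefore the only ones. In particular, $W$ states of three or more qubits never become maximally useful. In higher dimensions the class is larger, and it contains all private states [12].

Equation (11) excludes full-rank states (compare the treatment of noisy states in Ref. [5]). It also forces a nonpositive partial transpose across every cut. To see this, take parties 1 and 2 on opposite sides. The nonzero block $P_1P_2\,\varrho\,(\mathbb 1-P_1)(\mathbb 1-P_2)$ is moved by the partial transposition to a position whose diagonal blocks vanish. Thus, bound entangled states with a positive partial transpose can approach the maximal gain as their dimension grows [13], but not through many copies of a fixed state.

*Conclusions.*—We determined, up to universal constants, the largest metrological gain that copies and ancillas can activate under loss or depolarizing noise. It exceeds the single-copy optimum by a factor of order $\ln(1/p)$ and stays bounded as the number of parties grows. We also characterized the states whose gain becomes maximal. It remains open to find the leading constant in Eq. (6) and the optimal dependence on $p$ for amplitude damping. It would also be interesting to know how much classical communication is needed to recover Heisenberg scaling.

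### References

[1] L. Pezzè and A. Smerzi, Phys. Rev. Lett. **102**, 100401 (2009).

[2] P. Hyllus *et al.*, Phys. Rev. A **85**, 022321 (2012); G. Tóth, Phys. Rev. A **85**, 022322 (2012).

[3] P. Hyllus, O. Gühne, and A. Smerzi, Phys. Rev. A **82**, 012337 (2010).

[4] G. Tóth, T. Vértesi, P. Horodecki, and R. Horodecki, Phys. Rev. Lett. **125**, 020402 (2020).

[5] R. Trényi, Á. Lukács, P. Horodecki, R. Horodecki, T. Vértesi, and G. Tóth, New J. Phys. **26**, 023034 (2024).

[6] A. Fujiwara and H. Imai, J. Phys. A **41**, 255304 (2008); B. M. Escher, R. L. de Matos Filho, and L. Davidovich, Nat. Phys. **7**, 406 (2011).

[7] R. Demkowicz-Dobrzański, J. Kołodyński, and M. Guţă, Nat. Commun. **3**, 1063 (2012); C. Yin, V. V. Albert, and S. Zhou, arXiv:2408.00079.

[8] Y. Yang, B. Yadin, and Z.-P. Xu, Phys. Rev. Lett. **132**, 210801 (2024).

[9] Á. Lukács, R. Trényi, T. Vértesi, and G. Tóth, arXiv:2206.02820.

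[10] S. Luo, Proc. Am. Math. Soc. **132**, 885 (2004).

[11] J. Åberg, R. Nery, C. Duarte, and R. Chaves, Phys. Rev. Lett. **125**, 110505 (2020).

[12] K. Horodecki, M. Horodecki, P. Horodecki, and J. Oppenheim, Phys. Rev. Lett. **94**, 160502 (2005).

[13] K. F. Pál, G. Tóth, E. Bene, and T. Vértesi, Phys. Rev. Research **3**, 023101 (2021).

[14] W. N. Anderson and R. J. Duffin, J. Math. Anal. Appl. **26**, 576 (1969).

[15] A. El Alaoui and M. W. Mahoney, arXiv:1411.0306; C. Musco and C. Musco, arXiv:1605.07583.

[16] H. S. Witsenhausen, SIAM J. Appl. Math. **28**, 100 (1975); S. Beigi, J. Math. Phys. **54**, 082202 (2013).

[17] Y. Cao and J. Lu, Quantum **3**, 199 (2019); I. George and M. Tomamichel, arXiv:2505.15281.

[18] G. Lindblad, Lett. Math. Phys. **47**, 189 (1999); M. M. Wolf, *Quantum Channels and Operations: Guided Tour* (2012), Ch. 6.

---

# Supplemental Material

We first give a general construction of the form $\mathsf V$. We then apply it to particle loss and to amplitude damping. Finally, we prove the converse part of Observation 3.

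## Separating the correlations shared with the environment

Let $\varrho$ have full rank. In its eigenbasis, define $\mu_{kl}=(\lambda_k+\lambda_l)/2$ and $t_{kl}=(\lambda_l-\lambda_k)/(\lambda_l+\lambda_k)$. Our forms can be written as $\sum_{k,l}\mu_{kl}f(t_{kl})|X_{kl}|^2$, with the following functions $f$. The last two columns define two new forms.

| form | $\mathsf L$ | $\mathsf R$ | $\mathsf G$ | $\mathsf K$ | $\mathsf W$ | $\mathsf F$ |
|---|---|---|---|---|---|---|
| $f(t)$ | $1+t$ | $1-t$ | $1$ | $\sqrt{1-t^2}$ | $1-t^2$ | $t^2$ |

Thus, $\mathsf G=\mathsf W+\mathsf F$ and $\mathsf W\le\mathsf K$. For Hermitian tuples, $\mathsf F(x)=\mathcal F_Q[\varrho,X]/4$.

We call a tuple centered if $\mathrm{Tr}(\varrho x_n)=0$ for all $n$. For each of these forms, centered tuples are orthogonal to tuples $(s_1\mathbb 1,\dots,s_N\mathbb 1)$. On the latter, $\mathsf L,\mathsf R,\mathsf G,\mathsf K$ and $\mathsf W$ all equal $|\sum_ns_n|^2$. We give $\mathsf V$ the same value there and keep the two subspaces orthogonal. It is then enough to verify Eqs. (8) and (9) on centered tuples. **In this section and the next two, all forms are restricted to centered tuples.**

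We need the parallel sum [14] of two positive semidefinite forms,

$$(\mathsf A\!:\!\mathsf B)(x)=\min_y\,[\mathsf A(x-y)+\mathsf B(y)].$$

It is a positive semidefinite form, monotone in both arguments and bounded above by each of them. It is continuous in $\mathsf B$ for $\mathsf B>0$, and $(u\mathsf D)\!:\!(v\mathsf D)=uv\mathsf D/(u+v)$. The definition and the inequality $\mathsf E(x)\le2\mathsf E(x-y)+2\mathsf E(y)$ also give, for $\mathsf E\ge0$ and $c\ge1$,

$$\mathsf E\le\mathsf A\ \text{ and }\ \mathsf E\le c\,\mathsf B\quad\Longrightarrow\quad\mathsf E\le2c\,(\mathsf A\!:\!\mathsf B).\tag{S1}$$

**Observation S1.**—Let $\Gamma$ be a form with $\Gamma\ge\mathsf F+\mathsf D$. Then $\mathsf V=\mathsf W-(\mathsf W\!:\!\Gamma)$ is positive semidefinite, satisfies Eq. (8), and obeys

$$\tfrac13\,(\mathsf G\!:\!\Gamma)\le\mathsf G-\mathsf V\le2\Gamma.\tag{S2}$$

*Proof.*—Clearly, $0\le\mathsf V\le\mathsf W\le\mathsf K$. Writing $\mathsf W(x,y)$ for the associated sesquilinear form, we have

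$$\mathsf V(x)=\max_y\,[\,2\,\mathrm{Re}\,\mathsf W(x,y)-\mathsf W(y)-\Gamma(y)\,].$$

Let $Y=\sum_ny_n$. We apply the inequality of arithmetic and geometric means term by term, and use $(1-t^2)^2/(1+t)=1-t^2-t+t^3$. This gives

$$2\,\mathrm{Re}\,\mathsf W(x,y)\le\mathsf L(x)+\sum_{k,l}\mu_{kl}\,(1-t_{kl}^2-t_{kl}+t_{kl}^3)\,|Y_{kl}|^2 .$$

The term linear in $t$ is $-(\mathsf L-\mathsf R)(y)/2$. By Eq. (7), its modulus is at most $\mathsf D(y)$. The cubic term is at most $\mathsf F(y)$. The sum is therefore at most $\mathsf W(y)+\Gamma(y)$, which proves $\mathsf V\le\mathsf L$. Replacing $t$ by $-t$ proves $\mathsf V\le\mathsf R$.

Next, $\mathsf G-\mathsf V=\mathsf F+(\mathsf W\!:\!\Gamma)\le2\Gamma$. Finally, let $y$ be the minimizer in $(\mathsf W\!:\!\Gamma)(x)$. Since $\mathsf F(x-y)\le2\mathsf F(x)+2\Gamma(y)$,

$$(\mathsf G\!:\!\Gamma)(x)\le\mathsf W(x-y)+2\mathsf F(x)+3\Gamma(y)\le3(\mathsf G-\mathsf V)(x).\qquad∎$$

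## Metrology with particle loss

The forms $\mathsf G,\mathsf F,\mathsf D$ satisfy $\mathsf A(x+iy)=\mathsf A(x)+\mathsf A(y)$ for Hermitian tuples $x$ and $y$. This property is preserved by sums, parallel sums, limits and taking the block-diagonal part. We may thus define and compare the forms below on Hermitian tuples, and extend them by this rule.

We begin with an identity valid for any local channel. Let $U_n$ be its Stinespring isometry at party $n$, and let $U=\bigotimes_nU_n$. Let $|\psi\rangle$ purify $\sigma$, and set $|\Psi\rangle=U|\psi\rangle$. Define $\hat x_n=U_n^\dagger x_nU_n$ and $\hat X=\sum_n\hat x_n$. Then

$$X|\Psi\rangle=U\hat X|\psi\rangle+\sum_n(\mathbb 1-U_nU_n^\dagger)\,x_n|\Psi\rangle .\tag{S3}$$

The $N+1$ terms on the right are mutually orthogonal. Indeed, the $n$th term of the sum is annihilated by $U_nU_n^\dagger$, which fixes all the other terms. Hence

$$\mathsf G(x)=\langle\hat X^2\rangle_\sigma+\mathsf N(x),\qquad\mathsf N(x)=\sum_n\big(\langle x_n^2\rangle_\varrho-\langle\hat x_n^2\rangle_\sigma\big)\le\mathsf D(x).\tag{S4}$$

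We also use the purification bound [6]: for any Hermitian $Y$ acting on the purifying systems,

$$\mathsf F(x)\le\|(X-Y)|\Psi\rangle\|^2.\tag{S5}$$

**Observation S2.**—Let $\sigma$ have full rank, $0<p<1$, and $\varrho=\Lambda_{\rm loss}^{\otimes N}(\sigma)$. For every $M$, there is a $\mathsf V\ge0$ satisfying Eqs. (8) and (9) with $a=13\alpha$ and $b=2\alpha/M$. Here $1\le\alpha\le8r/p$, $r=\lceil\log_4(2m)\rceil$ and $m=\min\{M,1/p\}$.

*Proof.*—The state $\varrho$ has full rank. We regard the loss as $r$ independent rounds. Each round selects every particle with probability $\delta$, where $1-(1-\delta)^r=p$, so that $p/r\le\delta\le p$. We set $\alpha=8/\delta$.

*(i) Choice of $\Gamma$.* We take a block-diagonal solution of

$$\Gamma=\alpha\Big(\overline{\mathsf G\!:\!\Gamma}+\mathsf D/m\Big).\tag{S6}$$

To obtain one, iterate the right-hand side starting from $\alpha\mathsf D/m$. The iterates increase and are bounded by $2\alpha\mathsf D$, so they converge to a solution. Since $\delta\le p\le1/m$, it satisfies $\Gamma\ge\alpha\mathsf D/m\ge8\mathsf D$. This choice is inspired by ridge leverage scores and recursive sampling in kernel approximation [15].

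*(ii) What the environment learns.* Let $S_i$ be the set of particles selected in the first $i$ rounds. Let $\mathcal E(S)$ be the real span of the Hermitian single-particle input operators on $S$. We define

$$\mathsf E_i(x)=\mathbb E\min_{Y\in\mathcal E(S_i)}\langle(\hat X-Y)^2\rangle_\sigma ,$$

where $\mathbb E$ averages over the selection. By Eq. (S4), $\mathsf E_i\le\mathsf G$. We claim that

$$\mathsf E_{i+1}\le\bar{\mathsf E}_i/\delta.\tag{S7}$$

Fix $S_i$. Let $\Pi$ be the projection onto $\mathcal E(S_i)$ for the inner product $\mathrm{Re}\,\mathrm{Tr}(\sigma YY')$, and let $z_n=\hat x_n-\Pi\hat x_n$. Let $\chi_n\in\{0,1\}$ indicate whether particle $n$ is selected in the next round. The operator $Y=\Pi\hat X+\sum_n\chi_nz_n/\delta$ belongs to $\mathcal E(S_{i+1})$, and

$$\hat X-Y=\sum_n(1-\chi_n/\delta)\,z_n .$$

The coefficients are independent, with mean zero and variance at most $1/\delta$. Averaging proves Eq. (S7).

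From Eq. (S7), $\mathsf E_1\le\mathsf D/\delta\le(m/2)\,\Gamma/4$. Suppose now that $\mathsf E_i\le c\,\Gamma$ with $c\ge1$. Equations (S1), (S6) and (S7) give

$$\mathsf E_{i+1}\le\frac{2c}{\delta}\,\overline{\mathsf G\!:\!\Gamma}\le\frac{2c}{\alpha\delta}\,\Gamma=\frac c4\,\Gamma.$$

By induction, $\mathsf E_i\le\max\{1,\,4^{1-i}m/2\}\,\Gamma/4$. In particular, $\mathsf E_r\le\Gamma/4$.

*(iii) The hypothesis of Observation S1.* The loss channel has the dilation

$$U_n|\phi\rangle=\sqrt{1-p}\,|\phi\rangle|e\rangle_E+\sqrt p\,|e\rangle|\phi\rangle_E .$$

The environment thus knows the lost set $S_r$ and holds its particles. Let $Y$ act, in each branch $S_r$, as the minimizer in the definition of $\mathsf E_r$. Then $\|U\hat X|\psi\rangle-Y|\Psi\rangle\|^2=\mathsf E_r(x)$. Equations (S3)–(S5) give $\mathsf F\le2\mathsf E_r+2\mathsf D$. Hence

$$\mathsf F+\mathsf D\le\Gamma/2+3\mathsf D\le\Gamma,$$

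and Observation S1 provides $\mathsf V$.

*(iv) Verifying Eq. (9).* Let $x_n'$ be the compression of $x_n$ to the qudit space. Then $\hat x_n$ has zero mean and differs from $(1-p)x_n'$ by a constant. Consequently,

$$\langle\hat x_n^2\rangle_\sigma\le(1-p)^2\langle x_n'^2\rangle_\sigma\le(1-p)\langle x_n^2\rangle_\varrho .$$

It follows that $\mathsf G\ge\mathsf N\ge p\mathsf D$, and so $\mathsf G\!:\!\Gamma\ge(p\mathsf D)\!:\!(8\mathsf D)\ge\frac89p\mathsf D$. Using $1/m\le p+1/M$ in Eq. (S6), and both sides of Eq. (S2), we arrive at

$$\mathsf G-\mathsf V\le2\Gamma\le2\alpha\Big(\tfrac{17}8\,\overline{\mathsf G\!:\!\Gamma}+\frac{\mathsf D}M\Big)\le13\alpha\,(\mathsf D-\bar{\mathsf V})+\frac{2\alpha}M\,\mathsf D.\qquad∎$$

## Metrology with amplitude damping

Qubit amplitude damping has the dilation

$$U_n|0\rangle=|0\rangle|0\rangle_E,\qquad U_n|1\rangle=\sqrt\nu\,|1\rangle|0\rangle_E+\sqrt p\,|0\rangle|1\rangle_E,$$

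where $0<p<1$ and $\nu=1-p$.

**Observation S3.**—If $\varrho$ is any $N$-qubit state after this channel has acted on every qubit, then $g(\varrho^{\otimes M}\otimes\tau)\le384/p^3$ for all $N$, $M$ and $\tau$.

*Proof.*—As before, we may assume that $\sigma$, and hence $\varrho$, has full rank. Up to a constant, a Hermitian qubit operator is

$$x=u|1\rangle\langle0|+u^*|0\rangle\langle1|+v|1\rangle\langle1| .$$

On the environment, take

$$y=\sqrt{\nu/p}\,\big(u|1\rangle\langle0|+u^*|0\rangle\langle1|\big)+(\nu/p)\,v\,|1\rangle\langle1| .$$

Direct multiplication gives

$$U_n^\dagger yU_n=\hat x,\qquad\hat x^2=\nu\,U_n^\dagger x^2U_n,\qquad U_n^\dagger y^2U_n=(\nu/p)\,U_n^\dagger x^2U_n .$$

Therefore, $\langle x^2\rangle-\langle\hat x^2\rangle=p\langle x^2\rangle$ and $\langle y^2\rangle-\langle\hat x^2\rangle=(\nu/p)^2p\langle x^2\rangle$. These differences do not change when the same constant is added to $x$ and $y$.

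The first identity implies $\mathsf G\ge\mathsf N\ge p\mathsf D$, since $\langle x^2\rangle$ is at least the variance. Next, choose $y_n$ in this way for each $x_n$. The vectors $(x_n-y_n)|\Psi\rangle$ are mutually orthogonal, since $U_n^\dagger(x_n-y_n)U_n=0$. Equation (S5) and the triangle inequality then give

$$\mathsf F\le(1+\nu/p)^2\,\mathsf N\le\mathsf D/p^2 .$$

We apply Observation S1 with $\Gamma=2\mathsf D/p^2$. As $\mathsf G\!:\!\Gamma\ge p\mathsf D/2$, Eq. (S2) gives $\mathsf D\le(6/p)(\mathsf D-\bar{\mathsf V})$. Thus, Eq. (9) holds with $a=24/p^3$ and $b=0$, and Observation 2 proves the claim. ∎

## States that do not become maximally useful

Suppose that no projectors satisfy Eq. (11). We prove Eq. (12) using the operator approach to maximal correlation [16], in its version with the geometric mean [17].

Let $\varrho_n$ be the reduced states. For operators on their supports, define

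$$(x,y)_n=\mathrm{Tr}(\sqrt{\varrho_n}\,x^\dagger\sqrt{\varrho_n}\,y).$$

For $n\ge2$, define a map from party 1 to party $n$ by

$$T_nx=\varrho_n^{-1/2}\,\mathrm{Tr}_1(\varrho_{1n}x)\,\varrho_n^{-1/2},$$

so that $(y,T_nx)_n=\mathrm{Tr}(\varrho\,y^\dagger x)$. Its adjoint $T_n^*$ has the same form, with the parties exchanged. Both maps are unital, and each is a completely positive map composed with a transposition. Hence $Q_n=T_n^*T_n$ is unital and completely positive. It preserves expectation values in $\varrho_1$, and $0\le Q_n\le1$ with respect to $(\cdot,\cdot)_1$.

Let $\mathcal A$ be the common fixed space of the $Q_n$, which is also the fixed space of their average. We use the following structure theorem [18]. If a unital completely positive map preserves a faithful state $\varrho_1$, the Hilbert space has a decomposition in which

$$\mathcal A=\bigoplus_\beta\mathbb C^{d_\beta\times d_\beta}\otimes\mathbb 1,\qquad\varrho_1=\bigoplus_\beta\omega_\beta\otimes\omega_\beta' .$$

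**Observation S4.**—The space $\mathcal A$ is spanned by mutually orthogonal projectors that commute with $\varrho$.

*Proof.*—Let $|i\rangle$ be an eigenvector of $\omega_\beta$. The projector $P_1=|i\rangle\langle i|\otimes\mathbb 1$ belongs to $\mathcal A$ and commutes with $\varrho_1$. Set $P_n=T_nP_1$, so that $0\le P_n\le\mathbb 1$. We have $\langle P_n\rangle=\langle P_1\rangle$ and

$$\langle P_1P_n\rangle=(P_1,Q_nP_1)_1=(P_1,P_1)_1=\langle P_1\rangle .$$

Consequently, $\langle(P_1-P_n)^2\rangle=\langle P_n^2-P_n\rangle\le0$. Both sides must vanish, so $P_n$ is a projector and $P_n\varrho=P_1\varrho$. By our assumption, $[P_1,\varrho]=0$.

Suppose that $d_\beta\ge2$. Take a second, orthogonal eigenvector $|i'\rangle$, with the corresponding projector $P_1'$. The operator $x=|i\rangle\langle i'|\otimes\mathbb 1=P_1xP_1'$ belongs to $\mathcal A$. However, $P_1'\varrho P_1=0$ implies $T_nx=0$, which contradicts $Q_nx=x$. Hence all $d_\beta=1$. ∎

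Let $\Pi$ be the orthogonal projection onto $\mathcal A$. As the dimension is finite, there is an $\eta\in(0,1]$ with

$$\sum_{n\ge2}(1-Q_n)\ge\eta\,(1-\Pi).\tag{S8}$$

This inequality passes to tensor powers with the same $\eta$, because

$$1-Q_n^{\otimes M}\ge\sum_j\Pi^{\otimes(j-1)}\otimes(1-Q_n)\otimes1,\qquad\sum_j\Pi^{\otimes(j-1)}\otimes(1-\Pi)\otimes1=1-\Pi^{\otimes M}.$$

The ancillas are one more factor, for which every $Q_n$ is the projection onto multiples of the identity. From now on, all quantities refer to $\varrho^{\otimes M}\otimes\tau$.

Let $\tilde h_n$ be the compression of $h_n$ to the support of the reduced state, and let $f=\Pi\tilde h_1$. By Observation S4, $f$ is a real combination of projectors commuting with the state, and

$$\langle(h_1-f)^2\rangle=\langle h_1^2\rangle-(f,f)_1 .$$

We also have $\langle h_n^2\rangle\ge(\tilde h_n,\tilde h_n)_n$. Completing the square therefore gives

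$$\langle(h_1-h_n)^2\rangle\ge\langle h_1^2\rangle-(\tilde h_1,Q_n\tilde h_1)_1 .$$

Summing over $n$ and using Eq. (S8), we obtain

$$\Delta:=\sum_{n<n'}\langle(h_n-h_{n'})^2\rangle\ge\eta\,\langle(h_1-f)^2\rangle .$$

Subtracting $Nf$ from $\mathcal H$ does not change $\mathcal F_Q$. Since $\mathcal H-Nf=N(h_1-f)+\sum_{n\ge2}(h_n-h_1)$, the triangle inequality gives

$$\mathcal F_Q/4\le\langle(\mathcal H-Nf)^2\rangle\le4N^2\Delta/\eta .$$

On the other hand,

$$\mathcal F_Q/4\le\langle\mathcal H^2\rangle=N\sum_n\langle h_n^2\rangle-\Delta\le N\sum_nc_n^2-\Delta .$$

Eliminating $\Delta$ from the last two inequalities yields Eq. (12). ∎
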